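\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Competitive Division of Chores by Counting Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of $m$ divisible chores among $n$ agents with additive utilities and arbitrary budgets. Br\^anzei and Sandomirskiy~\cite{BS24} showed that all competitive utility profiles, each with an allocation and prices, can be found in strongly polynomial time when $n$ or $m$ is fixed.

We give a short proof of their theorem that relies on no outside result. Cut each chore into $n$ pieces, guess how many pieces each agent receives, and hand them out so as to minimize the product of their disutilities. The graph of who receives what is a forest. Every competitive utility profile comes from one of these forests, and on a forest the equilibrium is found by removing leaves.

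The algorithm takes $O(m^n)$ operations for fixed $n$. With the transposed matrix, it takes $O(n^m)$ for fixed $m$.
\end{abstract}

\section*{List of Symbols}
\begin{tabular}{ll}
$[n]$, $[m]$ & \textbf{Agents} $i$ and \textbf{chores} $j$.\\
$\vec v,\vec b,\vec p$ & \textbf{Values, budgets, prices}, all negative.\\
$\vec d,\vec B,\vec q$ & Their absolute values.\\
$\vec z$, $\vec f$ & \textbf{Allocation} and \textbf{earnings}: $f_{i,j}=q_jz_{i,j}$.\\
$\vec r$ & \textbf{Rates:} $r_i$ is the disutility of agent $i$ per unit earned.\\
$G(\vec f)$ & \textbf{Graph of a matrix:} $i$ and $j$ are adjacent when $f_{i,j}>0$.\\
$\vec t^{\vec a}$ & \textbf{First cheapest pattern} giving $a_i$ pieces to each agent $i$.
\end{tabular}

\section{Introduction}

The competitive rule divides chores by simulating a labor market. Each agent must earn a prescribed amount, and does so in the least unpleasant way. Prices are set so that every chore gets done. Bogomolnaia, Moulin, Sandomirskiy, and Yanovskaya~\cite{BMSY17,BMSY19} showed that this rule is fair and efficient, but can have many outcomes, which favor different agents. To choose among them, one would like to list them all.

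\subsection{Our Contributions}

We give a simpler proof of the main theorem of Br\^anzei and Sandomirskiy~\cite{BS24}, in the following form.

\begin{theorem}[\textbf{Main Theorem}]\label{main}
Given values $\vec v\in\R_{<0}^{n\times m}$ and budgets $\vec b\in\R_{<0}^n$, where $n$ or $m$ is fixed, a strongly polynomial algorithm finds
\begin{itemize}
\item all competitive utility profiles, and
\item for each of them, a competitive allocation with that profile and its price vector.
\end{itemize}
It uses $O(m^n)$ operations for fixed $n$, and $O(n^m)$ operations for fixed $m$.
\end{theorem}

The bounds in~\cite{BS24} are $O(m^{n(n-1)/2+3})$ and $O(n^{m(m-1)/2+3})$. Since $k<k(k-1)/2+3$ for every $k$, Theorem~\ref{main} contains their statement. No non-degeneracy is assumed.

\textbf{\emph{Overview of the algorithm.}}
At an equilibrium, the disutility $d_{i,j}$ is at least a product $r_iq_j$, and equals it when agent $i$ works on chore $j$. Cut the chores into pieces and multiply the disutilities of all pieces for their recipients. The resulting lower bound on this product depends only on \emph{how many} pieces each agent has. Handing out pieces along the edges used at the equilibrium attains the bound. We can therefore look for those edges by minimizing the product, without knowing $\vec r$ or $\vec q$. There are only $O(m^{n-1})$ vectors of piece counts to try.

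\textbf{\emph{Our method and existing techniques.}}
We keep the outer plan of~\cite{BS24}, which is to list graphs and try each of them. In that paper the list comes from the faces of the Pareto frontier and is assembled from two-agent problems. The proof uses the critical points of the Nash product and several criteria for Pareto optimality. It derives a symmetry between agents and chores from the second welfare theorem, and it solves a maximum flow problem for every graph. Our proof needs none of these steps.

The other known route is that of Garg and McGlaughlin~\cite{GM20}, who also allow goods. Following Devanur and Kannan~\cite{DK08}, they enumerate the cells of a hyperplane arrangement. A cell, like a face of the frontier, tells which edges an equilibrium \emph{may} use, so a flow problem still has to be solved. Our list consists of the forests that equilibria \emph{do} use. One inequality and one recurrence thus replace both the geometric enumeration and the flow computation.

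\paragraph{Organization of the paper.}
Section~\ref{sec_prelim} states the equilibrium conditions. Section~\ref{sec_main} derives the theorem from two subroutines, which are given in Sections~\ref{sec_rich} and~\ref{sec_recover}. Section~\ref{sec_concl} shows that the exponents cannot be lowered.

\subsection{Related Work}

\paragraph{Algorithms for chores.}
The cell method was extended to separable piecewise-linear concave utilities in~\cite{GHMS23}. Exponents linear in the fixed parameter are not new: the bounds $O(m^{n+2})$ and $O(n^{m+2})$ are stated in~\cite{SS22} for finding a fair allocation through a competitive one. The conditions in Lemma~\ref{lm_conditions} are standard; see~\cite{BS24,KMN26}. So is solving a market on a forest (Lemma~\ref{lm_solve}); compare~\cite{Orl10} and~\cite[Section~5]{BS24}. We include the proofs of both.

\paragraph{Products and transportation problems.}
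The link between linear markets and transportation problems with logarithmic costs goes back to Shmyrev; see~\cite{Shm14}. Schumacher~\cite{Sch17} showed that Pareto optimal allocations with prescribed bundle sizes solve such a problem. Closest to our argument is the work of Teh~\cite[Lemma~1]{Teh26}. He proves that an allocation of indivisible chores is fractionally Pareto optimal exactly when it minimizes the product of costs for its bundle sizes, and he runs through the size vectors to find approximately fair allocations. Our inequality~\eqref{eq_product} is the easy direction of these characterizations. A combinatorial relative is Postnikov's result that the trees in a triangulation of a product of two simplices have distinct degree vectors~\cite[Lemma~12.7]{Pos09}. Lexicographic tie-breaking is a classical device of linear programming.

What we add is Lemma~\ref{lm_key}: $n$ pieces per chore, with one tie-breaking order for both pieces and money, capture a consumption forest for every competitive utility profile.

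\section{Preliminaries}\label{sec_prelim}

Agent $i$ has utility $u_i(\vec x)=\sum_j v_{i,j}x_j$ for a bundle $\vec x\in\R^m_{\ge0}$. An allocation $\vec z$ gives each agent a bundle $\vec z_i$. It is \emph{feasible} if $\sum_i z_{i,j}=1$ for all $j$, and its \emph{utility profile} is $(u_i(\vec z_i))_{i\in[n]}$.

\subsection{The Competitive Rule}

\begin{definition}[Competitive Allocation]
A feasible allocation $\vec z$ is \emph{competitive} with prices $\vec p\in\R^m_{<0}$ if each $\vec z_i$ maximizes $u_i$ on the budget set $\{\vec x\in\R^m_{\ge0}:\sum_jp_jx_j\le b_i\}$. Its utility profile is then called competitive too.
\end{definition}

Put $\vec d=-\vec v$ and $\vec B=-\vec b$. We call a triple $(\vec r,\vec q,\vec f)\in\R^n_{>0}\times\R^m_{>0}\times\R^{n\times m}_{\ge0}$ an \emph{equilibrium} if, for all $i$ and $j$,
\begin{gather}
r_iq_j\le d_{i,j},\quad\text{with equality whenever } f_{i,j}>0,\label{eq_tight}\\
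\sum_{j'} f_{i,j'}=B_i,\qquad \sum_{i'} f_{i',j}=q_j.\label{eq_sums}
\end{gather}
By~\eqref{eq_sums}, no row or column of $\vec f$ is zero. Hence $\vec r$ and $\vec q$ determine each other:
\begin{equation}\label{eq_min}
r_i=\min_j d_{i,j}/q_j,\qquad q_j=\min_i d_{i,j}/r_i.
\end{equation}

\begin{lemma}\label{lm_conditions}
Let $\vec z$ be an allocation, let $\vec q\in\R^m_{>0}$, and put $f_{i,j}=q_jz_{i,j}$. Then $\vec z$ is competitive with prices $-\vec q$ if and only if $(\vec r,\vec q,\vec f)$ is an equilibrium for some $\vec r$. In that case $u_i(\vec z_i)=r_ib_i$.
\end{lemma}
\begin{proof}
The only candidate for $\vec r$ is $r_i=\min_j d_{i,j}/q_j$. Every $\vec x$ in the budget set of agent $i$ satisfies
\[
-u_i(\vec x)=\sum_j d_{i,j}x_j\ \ge\ r_i\sum_j q_jx_j\ \ge\ r_iB_i.
\]
A suitable amount of a chore attaining the minimum makes both inequalities equalities. So $\vec z_i$ is optimal exactly when it does the same, that is, when~\eqref{eq_tight} and the first part of~\eqref{eq_sums} hold for $i$. The second part of~\eqref{eq_sums} says that $\vec z$ is feasible.
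\end{proof}

\subsection{Consumption graphs and rich families}

For a non-negative $n\times m$ matrix $\vec f$, let $G(\vec f)$ be the bipartite graph on agents and chores whose edges are the pairs with $f_{i,j}>0$. The following term is adapted from~\cite{BS24}.

\begin{definition}[Rich family]
A family of graphs is \emph{rich} if, for every equilibrium $(\vec r,\vec q,\vec f)$, it contains $G(\vec f')$ for some equilibrium $(\vec r,\vec q,\vec f')$ with the same $\vec r$ and $\vec q$.
\end{definition}

\section{Computing the Competitive Rule for Chores}\label{sec_main}

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm 1.}
\begin{enumerate}
\item List a rich family of forests (Corollary~\ref{cor_rich}).
\item For each forest, either compute an equilibrium or reject the forest (Lemma~\ref{lm_solve}).
\item Keep one equilibrium $(\vec r,\vec q,\vec f)$ for each $\vec r$ found. Output the profile $(r_ib_i)_{i\in[n]}$, the allocation $z_{i,j}=f_{i,j}/q_j$, and the prices $-\vec q$.
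\end{enumerate}}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lm_conditions}, every output is competitive, and every competitive profile equals $(r_ib_i)_{i\in[n]}$ for some equilibrium. By richness, this equilibrium can be chosen with its graph on the list. Lemma~\ref{lm_solve} then returns it, so no profile is missed.

For fixed $n$, Step~1 lists $O(m^{n-1})$ forests in $O(m^n)$ operations. Each forest takes $O(m)$ further operations. Repetitions are removed by sorting on the $n$ coordinates of $\vec r$, in $O(m^{n-1}\log m)$ operations. The total is $O(m^n)$. For fixed $m$, the same count gives $O(n^m)$ if we sort on $\vec q$, as~\eqref{eq_min} allows.

Apart from indices, Step~1 handles only products of at most $nm$ input numbers. The numbers in Steps~2 and~3 are given by arithmetic expressions of polynomial size in the input numbers (Lemma~\ref{lm_solve}). On rational inputs all of them have polynomial bit length, so the algorithm is strongly polynomial.
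\end{proof}

\section{Rich families of forests}\label{sec_rich}

Cut each chore into $n$ pieces. A way of handing them out is described by a \emph{pattern}: a matrix $\vec t\in\Z_{\ge0}^{n\times m}$ in which every column sums to $n$. Its \emph{load} is its vector of row sums, and its \emph{cost} is
\[
c(\vec t)=\prod_{i,j}d_{i,j}^{\,t_{i,j}}.
\]
The possible loads are the vectors $\vec a\in\Z^n_{\ge0}$ with sum $nm$.

We order matrices lexicographically, reading column by column: $\vec x$ \emph{precedes} $\vec y$ if the first non-zero entry of $\vec y-\vec x$ is positive. Among the cheapest patterns with load $\vec a$, let $\vec t^{\vec a}$ be the first.

\subsection{Properties of cheapest patterns}

\begin{lemma}\label{lm_key}
\emph{(i)} Every $G(\vec t^{\vec a})$ is a forest.

\emph{(ii)} Let $\vec r,\vec q>0$ and $\vec f\ge0$ satisfy~\eqref{eq_tight}, and let $\vec f$ have no zero column. Then some $\vec f'\ge0$ satisfies~\eqref{eq_tight} with the same $\vec r$ and $\vec q$, has the same row and column sums as $\vec f$, and has $G(\vec f')=G(\vec t^{\vec a})$ for some load $\vec a$.
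\end{lemma}
\begin{proof}
(i) Suppose there is a cycle. Let $\Delta$ be alternately $+1$ and $-1$ along it, and zero elsewhere. Then $\vec t^{\vec a}+\Delta$ and $\vec t^{\vec a}-\Delta$ are patterns with load $\vec a$ whose costs multiply to $c(\vec t^{\vec a})^2$. So both are cheapest, and one of them precedes $\vec t^{\vec a}$, a contradiction.

(ii) Call a pair $(i,j)$ \emph{tight} if $r_iq_j=d_{i,j}$. Let $P$ be the set of non-negative matrices that vanish outside the tight pairs and have the row and column sums of $\vec f$. It is compact and contains $\vec f$. Minimizing the entries one after another, we obtain its first element $\vec f'$.

Each column of $\vec f'$ has between $1$ and $n$ positive entries, so there is a pattern $\vec t$ with $G(\vec t)=G(\vec f')$. Let $\vec a$ be its load. We show that $\vec t=\vec t^{\vec a}$. Every pattern $\vec s$ with load $\vec a$ satisfies
\begin{equation}\label{eq_product}
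c(\vec s)\ \ge\ \prod_{i,j}(r_iq_j)^{s_{i,j}}\ =\ \prod_i r_i^{a_i}\prod_j q_j^{\,n},
\end{equation}
with equality exactly when $\vec s$ vanishes outside the tight pairs. The right-hand side does not depend on $\vec s$, and $\vec t$ attains it. Hence $\vec t$ is a cheapest pattern with load $\vec a$, and $\vec t^{\vec a}$ also vanishes outside the tight pairs.

The matrix $\vec t^{\vec a}-\vec t$ has zero row and column sums, and is negative only where $\vec f'$ is positive. Therefore
\[
\vec f'+\varepsilon(\vec t^{\vec a}-\vec t)\in P\qquad\text{for small }\varepsilon>0.
\]
If $\vec t^{\vec a}\ne\vec t$, then $\vec t^{\vec a}$ precedes $\vec t$, so this element of $P$ precedes $\vec f'$. That contradicts the choice of $\vec f'$.
\end{proof}

\subsection{Computing a rich family}

\begin{corollary}\label{cor_rich}
For fixed $n$, a rich family of $O(m^{n-1})$ forests can be listed in $O(m^n)$ operations. The same holds with $n$ and $m$ exchanged.
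\end{corollary}
\begin{proof}
By Lemma~\ref{lm_key}, the graphs $G(\vec t^{\vec a})$ form a rich family of forests. To compute them, let $C_k(\vec a)$ be the least cost of handing out the pieces of chores $k,\dots,m$ so that each agent $i$ gets $a_i$ pieces. Here $\vec a\in\Z^n_{\ge0}$ has sum $n(m+1-k)$. Then $C_{m+1}(\vec 0)=1$ and
\[
C_k(\vec a)=\min_{\vec x}\ C_{k+1}(\vec a-\vec x)\prod_i d_{i,k}^{\,x_i},
\]
where $\vec x$ runs over the integer vectors $\vec 0\le\vec x\le\vec a$ with sum $n$. The minimizers are exactly the columns with which a cheapest solution can begin. Store the lexicographically first minimizer. Following the stored vectors from $C_1(\vec a)$ then writes out $\vec t^{\vec a}$, column by column, in $O(m)$ steps.

For each $k$ there are at most $(nm+1)^{n-1}$ vectors $\vec a$, and each minimum has a bounded number of terms. So filling the table and writing all the patterns take $O(m^n)$ operations.

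For fixed $m$, apply the construction to $\vec d^T$ and transpose the patterns back. If $(\vec r,\vec q,\vec f)$ is an equilibrium, then $(\vec q,\vec r,\vec f^T)$ satisfies~\eqref{eq_tight} for $\vec d^T$, and $\vec f^T$ has no zero column. Lemma~\ref{lm_key}(ii) applies and preserves both row and column sums, so this family is rich as well.
\end{proof}

\section{Recovering allocations and prices when the forest is known}\label{sec_recover}

\begin{lemma}\label{lm_solve}
Given a bipartite forest $F$ on the agents and chores, one can in $O(nm)$ operations either return an equilibrium or reject $F$. If there is an equilibrium with $G(\vec f)=F$, then that equilibrium is returned. Each number computed has an arithmetic expression of size polynomial in $n+m$ in the entries of $\vec d$ and $\vec B$.
\end{lemma}
\begin{proof}
Reject $F$ if it has an isolated node, which~\eqref{eq_sums} excludes. Otherwise, an equilibrium with graph $F$ is forced on each tree $T$ of $F$ as follows.

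\emph{Rates and prices.} Set $r_i=1$ for one agent of $T$, and solve $r_iq_j=d_{i,j}$ edge by edge. The positive solutions of these equations on $T$ are the rescalings $(\vec r/\lambda,\lambda\vec q)$ with $\lambda>0$. Summing~\eqref{eq_sums} over $T$ gives $\lambda\sum_{j\in T}q_j=\sum_{i\in T}B_i$. Rescale by this $\lambda$.

\emph{Earnings.} Label each agent $i$ with $B_i$ and each chore $j$ with $q_j$. By~\eqref{eq_sums}, the value of $\vec f$ on the edge at a leaf is the label of that leaf. Subtract it from the neighbor's label, delete the leaf, and repeat until no edge remains.

Set $\vec f=0$ outside $F$. Return $(\vec r,\vec q,\vec f)$ if $\vec f\ge0$ and~\eqref{eq_tight} and~\eqref{eq_sums} hold, and reject otherwise. The traversals and the check take $O(nm)$ operations.

Before rescaling, each $r_i$ and $q_j$ is a product of numbers $d_{i,j}^{\pm1}$ along a path. Each $\lambda$ is a ratio of two sums, and each label is a signed sum of at most $n+m$ budgets and prices. This proves the last claim.
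\end{proof}

\begin{example}
Take $\vec d=\left(\begin{smallmatrix}1&8\\1&2\end{smallmatrix}\right)$ and $\vec B=(2,4)$, as in~\cite[Example~1]{BS24}. The loads $(0,4)$ and $(4,0)$ leave an agent isolated. The other three give
\[
\vec t^{(1,3)}=\begin{pmatrix}1&0\\1&2\end{pmatrix},\qquad
\vec t^{(2,2)}=\begin{pmatrix}2&0\\0&2\end{pmatrix},\qquad
\vec t^{(3,1)}=\begin{pmatrix}2&1\\0&1\end{pmatrix}.
\]
The first two forests yield $\vec q=(2,4)$ and the profile $(-1,-2)$. The third yields $\vec q=(2/3,16/3)$ and the profile $(-3,-3/2)$.
\end{example}

\section{Concluding remarks}\label{sec_concl}

The proof of Theorem~\ref{main} is complete. We close with two limits on improving it.

\textbf{The exponents.} When the fixed parameter is at least $2$, the output alone can have size of order $m^n$ or $n^m$. Take an integer $k\ge1$ and then a sufficiently large $M$. Both instances below have an agent $0$ and a chore $0$ with $B_0=d_{0,0}=M$. All other agents have $B_i=1$, all unlisted disutilities equal $M^2$, and $h$ ranges over $[k]$.
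\begin{itemize}
\item For fixed $n$, add agents $i\in[n-1]$ and chores $(i,h)$, with $d_{i,(i,h)}=1$ and $d_{0,(i,h)}=1/(h-\frac12)$. Given $\ell\in[k]^{n-1}$, give agent $i$ the chores $(i,h)$ with $h\le\ell_i$, and give agent $0$ the rest. Then $r_i=\ell_i$, and $r_0\to1$ as $M\to\infty$. The owner of each chore $j$ minimizes $d_{i,j}/r_i$ over the agents, so~\eqref{eq_tight} holds.
\item For fixed $m$, add chores $j\in[m-1]$ and agents $(j,h)$, with $d_{(j,h),j}=h-\frac12$ and $d_{(j,h),0}=M$. Given $\ell\in[k]^{m-1}$, let the agents $(j,h)$ with $h\le\ell_j$ work on chore $j$, and everyone else on chore $0$. Then $q_j=\ell_j$ and $q_0/M\to1$. The chore of each agent $i$ minimizes $d_{i,j}/q_j$ over the chores, so~\eqref{eq_tight} holds.
\end{itemize}
This gives $k^{n-1}$ competitive profiles with $m=(n-1)k+1$, and $k^{m-1}$ with $n=(m-1)k+1$. Writing out the allocation for each profile takes $nm$ numbers.

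\textbf{Large $n$ and $m$.} If neither parameter is fixed, there can be exponentially many competitive profiles~\cite{BMSY19}. Finding even one equilibrium is CLS-complete according to two recent preprints~\cite{KMN26,LMTYZ26}.

\begin{thebibliography}{LMTYZ26}

\bibitem[BMSY17]{BMSY17} A.~Bogomolnaia, H.~Moulin, F.~Sandomirskiy, and E.~Yanovskaya. Competitive division of a mixed manna. \emph{Econometrica}, 85(6):1847--1871, 2017.

\bibitem[BMSY19]{BMSY19} A.~Bogomolnaia, H.~Moulin, F.~Sandomirskiy, and E.~Yanovskaya. Dividing bads under additive utilities. \emph{Social Choice and Welfare}, 52(3):395--417, 2019.

\bibitem[BS24]{BS24} S.~Br\^anzei and F.~Sandomirskiy. Algorithms for competitive division of chores. \emph{Mathematics of Operations Research}, 2024. arXiv:1907.01766.

\bibitem[DK08]{DK08} N.~Devanur and R.~Kannan. Market equilibria in polynomial time for fixed number of goods or agents. In \emph{FOCS}, 2008.

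\bibitem[GHMS23]{GHMS23} J.~Garg, M.~Hoefer, P.~McGlaughlin, and M.~Schmalhofer. Competitive equilibria with a constant number of chores. \emph{Journal of Artificial Intelligence Research}, 2023.

\bibitem[GM20]{GM20} J.~Garg and P.~McGlaughlin. Computing competitive equilibria with mixed manna. In \emph{AAMAS}, 2020.

\bibitem[KMN26]{KMN26} C.~Kroer, R.~Mehta, and T.~Nan. The complexity of computing a competitive equilibrium in Fisher markets with chores. arXiv:2611.11556, 2026.

\bibitem[LMTYZ26]{LMTYZ26} Q.~Liu, S.~Ma, Y.~Tao, M.~Yang, and W.~Zheng. Competitive equilibrium for linear chores is CLS-complete. arXiv:2611.06589, 2026.

\bibitem[Orl10]{Orl10} J.~Orlin. Improved algorithms for computing Fisher's market clearing prices. In \emph{STOC}, 2010.

\bibitem[Pos09]{Pos09} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{International Mathematics Research Notices}, 2009. arXiv:math/0507163.

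\bibitem[Sch17]{Sch17} J.~M.~Schumacher. A multi-objective interpretation of optimal transport. arXiv:1703.00289, 2017.

\bibitem[Shm14]{Shm14} V.~I.~Shmyrev. Polyhedral complementarity algorithms for searching an equilibrium in linear models of competitive economy. \emph{Diskretnyi Analiz i Issledovanie Operatsii}, 21(2):84--101, 2014.

\bibitem[SS22]{SS22} F.~Sandomirskiy and E.~Segal-Halevi. Efficient fair division with minimal sharing. \emph{Operations Research}, 2022. arXiv:1908.01669.

\bibitem[Teh26]{Teh26} N.~Teh. Computing fair and efficient indivisible chore allocations with bounded surplus. arXiv:2612.00556, 2026.

\end{thebibliography}
\end{document}
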